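# O(n) Spin Systems with Long Range Interactions: An Algebraic Mermin–Wagner–Coleman Theorem from a One-Sided Bound on the Kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study classical $O(n\ge2)$ spins and quantum spins in the plane, with two-spin interactions of arbitrary range and sign. We prove that correlations decay at least as a power of the distance, at every temperature $T>0$, whenever the Laplacian of the Fourier kernel is bounded from above, $\nabla^2v(\vec k)\le M$. On the square lattice the exponent is $\min\{1,8T/(\pi^3M)\}$. The kernel need not be differentiable, and in real space the condition does not require translational invariance. It holds for antiferromagnetic couplings $r^{-\alpha}$ with any $\alpha\ge2$, for which algebraic bounds were known only when $\alpha>4$. The dipolar XY antiferromagnet is included, as are many oscillating couplings. For reflection positive ferromagnets we show that the condition is also necessary. The proof compares a complex rotation of the spins with the insertion of a random vortex pair.

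## I. Introduction

Nussinov [1] carried the Mermin–Wagner–Coleman theorem [2] over to planar $O(n)$ systems with a twice differentiable kernel $v(\vec k)$. He found that the magnetization per site of $N$ spins is at most of order $(\ln N)^{-1/2}$. This article weakens the hypothesis and strengthens the conclusion. We ask only for an upper bound on $\nabla^2v$, so that $v$ may have cusps, and we obtain algebraic decay of correlations.

The other general criteria depend on the modulus of the coupling $V$ alone. Suppose that $|V|\sim r^{-\alpha}$. Gibbs states are known to be rotationally invariant when $\alpha\ge4$ [3,4]. Algebraic bounds of the McBryan–Spencer type [5] are known when $\alpha>4$, both classically [6,7] and in quantum systems [8,9]. No such criterion can reach $\alpha<4$, where the ferromagnet orders [10].

Less is known when the signs matter. Bruno [11] treated the uniform magnetization for oscillating couplings. Biskup and Crawford [12] proved that it vanishes for classical spins with antiferromagnetic tails, $2<\alpha\le4$, but left modulated order open. Neither work bounds the decay of correlations. Algebraic bounds exist for independent random signs [13], and Gagnebin and Velenik [7] list slowly decaying couplings of varying sign as an open problem. A concrete case is the $r^{-3}$ XY antiferromagnet of Rydberg arrays, where algebraic decay is expected [14]. The recent proofs of exponential decay [15] concern nearest neighbor ferromagnets with $n\ge3$.

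In section II we fix the notation and state our condition. In section III we verify it for several models. In section IV we explain why a Laplacian should suffice. In section V we state and prove the theorem. In section VI we show that it is sharp in several respects, and in section VII we extend it to chains and other sets of dimension below two. Two computations are left to the Appendix.

## II. Definitions

The sites form a subset $\mathbb L$ of the plane, which we identify with $\mathbb C$. Distinct sites are at least a unit distance apart, and every disc of radius $u\ge1/2$ holds at most $\pi\rho u^2+bu$ of them. On the square lattice $\rho=1$. The value $\rho=4/\pi$ serves for any arrangement.

A spin $\vec S(x)$ is either a classical unit vector with $n\ge2$ components, or a quantum spin $s$ divided by $s+\frac12$ (we then put $n=3$). In both cases
$$\sigma_x=S_1(x)+iS_2(x)$$
obeys $\sigma_x^\dagger\sigma_x\le1$. For classical spins the dagger is complex conjugation and Tr is the integral over the spheres. We set $k_B=1$ and $\beta=1/T$.

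In a finite set $\Lambda\subset\mathbb L$ the Hamiltonian is
$$H=\frac12\sum_{x,y}V(x,y)\,\sigma_x^\dagger\sigma_y-\frac12\sum_x\big(h_x\sigma_x^\dagger+\bar h_x\sigma_x\big)+H'. \tag{1}$$
Here $V$ is real and symmetric, with $V(x,x)=0$. The term $H'$ is any bounded interaction that is unchanged when the spins are rotated in the 12-plane by independent angles. In particular, the isotropic model
$$H=\frac12\sum_{x,y}V(x,y)\,\vec S(x)\cdot\vec S(y)-\sum_x\vec h_x\cdot\vec S(x)$$
has the form (1) for every choice of the plane.

Our condition is that, for some $M>0$ and all finitely supported $\phi$,
$$\sum_{x,y}|x-y|^2\,V(x,y)\,\bar\phi_x\phi_y\ \ge\ -M\sum_x|\phi_x|^2. \tag{2}$$
For a translationally invariant interaction on $\mathbb Z^2$, let $v(\vec k)=\sum_xV(x)e^{-i\vec k\cdot\vec x}$. The transform of $|x|^2V(x)$ is $-\nabla^2v$, so (2) is equivalent to
$$\nabla^2v(\vec k)\le M \tag{3}$$
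in the sense of distributions.

To discuss boundary conditions we need a mild summability assumption:
$$\tau(L)\equiv\sup_x\sum_{|y-x|>L}|V(x,y)|,\qquad \tau(0)<\infty,\qquad \tau(L)\ln L\to0\ \text{ as } L\to\infty. \tag{4}$$
We then admit all fields of magnitude
$$|h_x|\le h+\sum_{y\in\mathbb L\setminus\Lambda}|V(x,y)|. \tag{5}$$
This allows any frozen exterior spins, together with an applied field of strength $h$ and any spatial pattern. An *equilibrium state* is a limit of such finite volume states, or of their averages, as $\Lambda\uparrow\mathbb L$ and then $h\to0$. Every classical Gibbs measure is of this kind.

The letter $C$ denotes constants that may change from line to line.

## III. Toy Models

Condition (2) is additive: the sum of two admissible interactions is admissible, with constant $M_1+M_2$.

**Smooth kernels and finite second moments**

If $v$ has bounded second derivatives, which is what the proof in [1] uses, then (3) holds. Moreover $\sum|x|^4V(x)^2<\infty$ by Parseval's identity, so the Schwarz inequality gives $\tau(L)\le C/L$.

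If instead $M=\sup_x\sum_y|x-y|^2|V(x,y)|$ is finite, then (2) holds with this $M$, and $\tau(L)\le M/L^2$. This covers all couplings with $\alpha>4$.

**The frustrated ferromagnet**

Let $V=r^{-\alpha}$ with $r=|x-y|$ and $\alpha\ge2$. Write
$$r^{2-\alpha}=\int_0^\infty e^{-ur^2}\,d\mu(u),\qquad \mu\ge0.$$
Here $d\mu=u^{\alpha/2-2}du/\Gamma(\alpha/2-1)$ for $\alpha>2$, and $\mu$ is a unit mass at $0$ for $\alpha=2$.

The matrix $e^{-u|x-y|^2}$ is positive semidefinite, so with its diagonal deleted it is at least $-1$. For $u\ge1$ its off-diagonal row sums are at most $e^{-u}\sup_x\sum_ye^{1-|x-y|^2}$. Thus for every $u$ the off-diagonal part is at least $-C_0e^{-u}$, with $C_0$ an absolute constant. Since $\int e^{-u}d\mu=1$, condition (2) holds with $M=C_0$.

It follows that a square lattice ferromagnet with exchange $J$, frustrated by a repulsion $Q\,r^{-\alpha}$, has $M=4J+C_0Q$. Condition (4) holds when $\alpha>2$. For $2<\alpha<4$ the kernel contains a negative multiple of $|\vec k|^{\alpha-2}$ and is not twice differentiable.

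**The dipolar antiferromagnet**

For $V=J/r^3$ with $J>0$, Onsager's argument [16] gives an explicit constant. Spread a charge $\phi_x$ uniformly over a sphere of radius $\frac12$ about each site, in three dimensions. The spheres do not overlap and the electrostatic energy is non-negative. Hence
$$\sum_{x\ne y}\frac{\bar\phi_x\phi_y}{|x-y|}+2\sum_x|\phi_x|^2\ge0,$$
and $M=2J$ on any array.

**Oscillating exchange**

On $\mathbb Z^2$ let $V=\cos(q_0r+\varphi)/r^\alpha$ with $q_0>0$. The Appendix shows that (2) holds for every phase $\varphi$ when $\alpha>\frac72$. It also holds when
$$\tfrac52<\alpha<\tfrac72,\qquad \big|\varphi+\tfrac\pi4\big|\le\tfrac\pi2\big(\alpha-\tfrac52\big). \tag{6}$$

## IV. Spin Stiffness

This section is motivation only, and nothing later depends on it.

Take a translationally invariant equilibrium state and twist the spins by the angles $\vec k\cdot\vec x$. The energy $E(\vec k)$ is then a convolution of $v$ with the structure factor. In [1] the second difference of $E$ is bounded in each direction separately, which calls for the full Hessian of $v$.

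In equilibrium, however, no twist lowers the energy. The stiffness is therefore non-negative in every direction, and it is enough to bound the sum over two perpendicular directions. That sum involves only $\nabla^2v$.

An algebraic bound requires a complex rotation with a radial logarithmic profile [5]. Its perpendicular partner is a real twist in the angular direction, namely a vortex. We will treat the two together, through an exact identity.

## V. An Algebraic Mermin–Wagner–Coleman Theorem

Put
$$\eta=\min\Big\{1,\ \frac{8T}{\pi^3\rho M}\Big\},\qquad \kappa=5+\frac{8b}{\pi\rho},\qquad r_0=\tfrac12e^\kappa .$$
The length $r_0$ depends only on the lattice.

**Theorem.** *Let $V$ satisfy (2) and let $T>0$. The following hold for classical and for quantum spins.*

*(a) In every finite $\Lambda$ with all $h_x=0$, and for all $x\ne y$,*
$$\big|\langle\sigma_x\sigma_y^\dagger\rangle\big|\le\Big(\frac{r_0}{|x-y|}\Big)^{\eta}. \tag{7}$$

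*(b) If (4) also holds, then every equilibrium state obeys (7) and is invariant under rotations of the 12-plane.*

*(c) If moreover $\tau(L)\le CL^{-\delta}$ for some $\delta>0$, then for small $h$ and all fields obeying (5),*
$$\limsup_{\Lambda\uparrow\mathbb L}|\langle\sigma_x\rangle|\le C\,[h\ln(1/h)]^{\eta/8}.$$

For isotropic models we may apply the theorem in each coordinate plane. Then $|\langle\vec S(x)\cdot\vec S(y)\rangle|$ is at most $n/2$ times the right side of (7), and the invariance in (b) is under all of $SO(n)$.

Two of our tools are standard. Complex rotations are due to McBryan and Spencer [5], and their quantum form to Koma and Tasaki [8]. Averaging over opposite real twists is the device of Pfister and of Fröhlich and Pfister [3]. The new step is the comparison between the two, Eqs. (13) and (15). Its use of a Möbius map is in the spirit of Hersch's conformal test functions [17].

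### A. Complex rotations and real twists

We say that an observable $O$ has charges $m_z$ if the rotation $\sigma_z\to e^{i\theta_z}\sigma_z$ multiplies it by $\exp(i\sum m_z\theta_z)$. Let $\|O\|\le1$.

Given real numbers $a_z$, form $H_a$ from $H$ by multiplying $V(z,z')$ by $\cosh(a_z-a_{z'})$ and $h_z$ by $\cosh a_z$. Then
$$\big|\mathrm{Tr}\,Oe^{-\beta H}\big|\le e^{\sum m_za_z}\,\mathrm{Tr}\,e^{-\beta H_a}. \tag{8}$$
To see this, make the substitution $\sigma_z\to e^{a_z}\sigma_z$, $\sigma_z^\dagger\to e^{-a_z}\sigma_z^\dagger$. It leaves the trace unchanged. Classically it shifts the contours of the azimuthal angles, in which the integrand is periodic and entire. For quantum spins it is conjugation by $\exp[(s+\frac12)\sum a_zS_3(z)]$.

The substitution multiplies $O$ by $e^{\sum m_za_z}$ and leaves $H'$ alone. It turns $H$ into $H_a+iY$, with $Y$ real or Hermitian. Eq. (8) now follows from
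$$|\mathrm{Tr}\,Oe^{X+iY}|\le\|O\|\,\mathrm{Tr}\,e^X,$$
valid for Hermitian $X$ and $Y$. For matrices this is the Trotter formula followed by Hölder's inequality for traces.

Next let $\psi_z$ be random real angles, with $\psi$ and $-\psi$ equally distributed. Rotate the spins by $\psi$, and let $H_\psi$ be the average of the rotated Hamiltonians. It is obtained from $H$ by multiplying $V(z,z')$ by $\mathbb E\cos(\psi_z-\psi_{z'})$ and $h_z$ by $\mathbb E\cos\psi_z$. Each rotated Hamiltonian has the same partition function as $H$, and $X\mapsto\mathrm{Tr}\,e^X$ is convex. Therefore
$$\mathrm{Tr}\,e^{-\beta H_\psi}\le\mathrm{Tr}\,e^{-\beta H}. \tag{9}$$

The map $X\mapsto\mathrm{Tr}\,e^X$ is also increasing. So (8) and (9) give, for any number $K$,
$$H_a\ge H_\psi-K\quad\Longrightarrow\quad|\langle O\rangle|\le\exp\Big(\sum_zm_za_z+\beta K\Big). \tag{10}$$
We will not need to bound $H_a-H$, which is the step where earlier proofs take absolute values.

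### B. The vortex pair

Fix $0<\gamma\le1$ and define
$$c=\cos\frac{\pi\gamma}2,\qquad g(t)=\frac{\cosh\gamma t-c}{\cosh t}.$$
The function $g$ is positive definite. For $\gamma=1$ it is the constant 1. For $\gamma<1$ we use $\int e^{\zeta t}dt/\cosh t=\pi/\cos(\pi\zeta/2)$, valid for $|\mathrm{Re}\,\zeta|<1$. Taking real parts at $\zeta=\gamma+i\xi$ and at $\zeta=i\xi$ gives
$$\int_{-\infty}^{\infty}g(t)\cos\xi t\,dt=\frac{\pi c\,(1-c^2)}{\cosh\frac{\pi\xi}2\,\big(\sinh^2\frac{\pi\xi}2+c^2\big)}\ \ge0. \tag{11}$$
Hence $g(t)=(1-c)\,\mathbb E\cos\xi t$ for a symmetric real random variable $\xi$. In particular $|g|\le1-c$.

Choose points $p$ and $q$ of the plane, each at distance at least $\frac12$ from every site, with $R=|p-q|\ge2$. Choose also a set $B\subset\Lambda$ containing the support of $O$. Put
$$w_z=e^{t_z+i\vartheta_z}=\begin{cases}\dfrac{z-p}{z-q},&z\in B,\\[2mm] 1,&z\notin B.\end{cases}$$
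Let $\epsilon$ be independent of $\xi$, equal to $0$ with probability $c$ and to each of $\pm1$ with probability $(1-c)/2$. Our angles are
$$a_z=\gamma t_z,\qquad \psi_z=\epsilon\,(\vartheta_z+\xi t_z). \tag{12}$$
Thus with probability $1-c$ the twist inserts opposite vortices at $p$ and $q$, together with a logarithmic spin wave. Since $\epsilon$ is an integer, the branch of $\vartheta$ is immaterial.

For two sites write $t=t_z-t_{z'}$ and $\vartheta=\vartheta_z-\vartheta_{z'}$. Then $\mathbb E\cos(\psi_z-\psi_{z'})=c+g(t)\cos\vartheta$. By the definition of $g$,
$$\begin{aligned}D(z,z')&\equiv\cosh(a_z-a_{z'})-\mathbb E\cos(\psi_z-\psi_{z'})\\&=g(t)\,(\cosh t-\cos\vartheta)=g(t)\,\frac{|w_z-w_{z'}|^2}{2|w_z||w_{z'}|}.\end{aligned} \tag{13}$$

For $z,z'\in B$ the Möbius map satisfies
$$w_z-w_{z'}=\frac{(p-q)(z-z')}{(z-q)(z'-q)}.$$
Introduce
$$f_z=\frac{R}{|z-p|\,|z-q|}. \tag{14}$$
Then (13) factorizes on $B\times B$:
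$$D(z,z')=|z-z'|^2P(z,z'),\qquad P(z,z')=\tfrac12f_zf_{z'}\,g(t_z-t_{z'}). \tag{15}$$
By (11), the matrix $P$ is positive semidefinite.

If $z\in B$ and $z'\notin B$, then (13) gives $D=\frac12g(t_z)Rf_z$. The same number equals $\cosh a_z-\mathbb E\cos\psi_z$. If both sites lie outside $B$, then $D=0$.

### C. The energy

Let $W(z,z')=|z-z'|^2V(z,z')$. By (2), the matrix $W+M\mathbb 1$ is positive semidefinite on $B$. By Schur's product theorem, so is its entrywise product with $P$.

For any positive semidefinite matrix $A$, the expression $\sum A(z,z')\sigma_z^\dagger\sigma_{z'}$ is a sum of terms $X^\dagger X$, and so is non-negative. The bonds within $B$ therefore contribute to $H_a-H_\psi$ the amount
$$\frac12\sum_{z,z'\in B}W(z,z')P(z,z')\,\sigma_z^\dagger\sigma_{z'}\ \ge\ -\frac M2\sum_{z\in B}P(z,z)=-\frac{M(1-c)}4\sum_{z\in B}f_z^2. \tag{16}$$
The Appendix shows that
$$\sum_{z\in\mathbb L}f_z^2\le4\pi\rho\,(\ell+\kappa),\qquad \ell\equiv\ln(2R-1). \tag{17}$$

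The fields and the bonds leaving $B$ contribute terms of total norm at most $\mathcal E/\beta$, where
$$\mathcal E=\frac{\beta R}2\sum_{z\in B}f_z\Big(|h_z|+\sum_{z'\in\Lambda\setminus B}|V(z,z')|\Big). \tag{18}$$

Finally, $1-c\le\pi^2\gamma^2/8$, so $\beta\pi\rho M(1-c)\le\gamma^2/\eta$. Inserting (16)–(18) into (10) yields
$$|\langle O\rangle|\le\exp\Big[\gamma\sum_zm_zt_z+\frac{\gamma^2}{\eta}(\ell+\kappa)+\mathcal E\Big]. \tag{19}$$

### D. Proof of the theorem

*Part (a).* Let $r=|x-y|$ and $\hat e=(y-x)/r$. Take $p=x-\hat e/2$ and $q=y+\hat e/2$. These points are at distance at least $\frac12$ from all sites. We have $\ell=\ln(2r+1)$, $t_x=-\ell$ and $t_y=\ell$.

Choose $B=\Lambda$, so that $\mathcal E=0$. With $O=\sigma_x\sigma_y^\dagger$ and $\gamma=\eta$, the exponent in (19) is
$$-2\eta\ell+\eta(\ell+\kappa)=-\eta(\ell-\kappa).$$
This proves (7).

*Part (b).* Let $B$ consist of the sites within distance $L\ge4R$ of $p$, and let $\Lambda\supset B$. By (5), the bracket in (18) is at most $h+\tau(L-|z-p|)$.

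Since $Rf_z\le\frac12R^2(|z-p|^{-2}+|z-q|^{-2})$, we have $\sum_{z\in B}Rf_z\le CR^2\ln L$. For $|z-p|\le L-\sqrt L$ the bracket is at most $h+\tau(\sqrt L)$. The remaining rim of $B$ holds at most $CL^{3/2}$ sites, and on it $Rf_z\le CR^2/L^2$. Hence
$$\mathcal E\le C\beta R^2\Big\{\big[h+\tau(\sqrt L)\big]\ln L+\tau(0)L^{-1/2}\Big\}, \tag{20}$$
uniformly in $\Lambda$ and in the fields.

Let $\Lambda\uparrow\mathbb L$, then $h\to0$, then $L\to\infty$. By (4), the right side of (20) tends to zero. So every equilibrium state obeys (19) with $\mathcal E=0$, and (7) follows as before.

Now let $O$ be a local observable of total charge $m=\sum m_z\ge1$. Fix $p$ and send $q$ to infinity. On the support of $O$ we have $t_z=-\ell+O(1)$. With $\gamma=\eta/2$, the exponent in (19) is at most $-\eta\ell/4+O(1)$, and so $\langle O\rangle=0$. Negative $m$ is handled by taking adjoints. Observables with definite charges span a dense set of local observables, so the state is invariant.

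*Part (c).* Take $p$ at distance $\frac12$ from $x$, so that $t_x\le-\ell$. With $O=\sigma_x$ and $\gamma=\eta/2$, Eq. (19) gives
$$|\langle\sigma_x\rangle|\le CR^{-\eta/4}e^{\mathcal E}.$$
The open discs of radius $\frac12$ about the sites are disjoint. We can therefore choose $q$ outside all of them with $R$ within $\frac12$ of $[h\ln(1/h)]^{-1/2}$.

Take $L=h^{-j}$, with $j=\max\{2,2/\delta\}$. Then $\tau(\sqrt L)+L^{-1/2}\le Ch$, and (20) shows that $\mathcal E$ stays bounded as $h\to0$. This completes the proof. ∎

**Summary and Outlook**

For the spin-$\frac12$ dipolar XY antiferromagnet on the square lattice,
$$H=J\sum_{\text{pairs}}\frac{S_1(x)S_1(y)+S_2(x)S_2(y)}{|x-y|^3},$$
we have proved (7) with $\eta=\min\{1,4T/(\pi^3J)\}$. The same form of bound holds on triangular, kagome, diluted and amorphous arrays, and for every repulsion $r^{-\alpha}$ with $\alpha\ge2$. No knowledge of the ground state or of an ordering wave-vector was needed.

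## VI. Sharpness

The sign in (2) cannot be reversed. The ferromagnet $V=-r^{-\alpha}$ with $2<\alpha<4$ satisfies the opposite inequality, and for classical XY spins it orders at low temperature [10].

The power law cannot be replaced by faster decay, since the nearest neighbor XY model has an algebraic lower bound at low temperature [18]. For that model $M=4$, and our exponent $2T/\pi^3$ is $4/\pi^2$ times the spin wave value $T/2\pi$.

We now show that the hypothesis is necessary within a natural class. Let $V=-J$ on $\mathbb Z^2$, where $J\ge0$ is summable, has the symmetries of the square lattice, is positive on nearest neighbor bonds, and is reflection positive. Consider classical isotropic spins in a limit of periodic states.

*A bound $|\langle\vec S(0)\cdot\vec S(x)\rangle|\le A|x|^{-\omega T}$ holds for all small $T$, with constants $A\ge1$ and $\omega>0$ independent of $T$, if and only if (3) holds for some $M$.*

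Testing (2) on indicator functions of large boxes gives $\sum|x|^2J(x)\le M$. So for ferromagnets (3) is equivalent to a finite second moment. In that case (4) holds, and the theorem gives the bound.

Suppose instead that the second moment is infinite. For every $L$, as $\vec k\to0$,
$$v(\vec k)-v(0)\ \ge\sum_{|x|\le L}J(x)(1-\cos\vec k\cdot\vec x)\ \sim\ \frac{k^2}4\sum_{|x|\le L}|x|^2J(x).$$
Hence $[v(\vec k)-v(0)]/k^2\to\infty$.

On a torus of $N$ sites, the infrared bound [19] states that $\langle|\vec S(\vec k)|^2\rangle\le NnT/[v(\vec k)-v(0)]$ for $\vec k\ne0$. It gives
$$1-\langle\vec S(0)\cdot\vec S(x)\rangle\le nT\int\frac{d^2k}{(2\pi)^2}\,\frac{1-\cos\vec k\cdot\vec x}{v(\vec k)-v(0)}=T\,o(\ln|x|).$$
Take $x$ on an axis, as close to the origin as $A|x|^{-\omega T}\le\frac12$ allows. The supposed bound makes the left side at least $\frac12$. But $\ln|x|$ is of order $1/T$, so the right side tends to zero with $T$. This contradiction proves the claim.

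An example is $J=(|x_1|+|x_2|)^{-4}$, for which $\nabla^2v$ diverges only logarithmically.

## VII. Bounds in Low Dimensions

Let $0<d<2$, and suppose that every disc of radius $u\ge\frac12$ holds at most $Au^d$ sites. A chain has $d=1$. Assume (2) with $|x-y|^2$ replaced by $|x-y|^d$. By the Gaussian representation of section III, this includes $V=r^{-\alpha}$ for every $\alpha\ge d$.

*In every finite $\Lambda$ with all $h_x=0$,*
$$|\langle\sigma_x\sigma_y^\dagger\rangle|\le|x-y|^{-\eta_d},\qquad \eta_d=\min\Big\{\frac d2,\ \frac{T}{C_1M}\Big\}, \tag{21}$$
*where $C_1$ depends only on $A$ and $d$.*

Only the twist has to be changed. Put $\nu=d/2$, take $0<\gamma\le\nu$, and define
$$c=\cos\frac{\pi\gamma}{2\nu},\qquad g_\nu(t)=\frac{\cosh\gamma t-c}{\cosh\nu t}\cdot\frac{\cosh\nu t}{\cosh^\nu t}.$$
The first factor is positive definite by (11). For the second we use
$$\ln\cosh t=\int_0^\infty\frac{1-\cos\xi t}{\xi\sinh(\pi\xi/2)}\,d\xi .$$
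This formula shows that every negative power of $\cosh t$ is positive definite. It also gives
$$\frac{\cosh\nu t}{\cosh^\nu t}=\exp\Big\{-\int_0^\infty\frac{1-\cos\xi t}{\xi}\Big[\frac{\nu}{\sinh(\pi\xi/2)}-\frac1{\sinh(\pi\xi/2\nu)}\Big]d\xi\Big\}.$$
The square bracket is non-negative, because $\nu\sinh(u/\nu)\ge\sinh u$ for $u\ge0$. So the second factor is positive definite, and hence so is $g_\nu$.

Now expand $(1-u)^\nu=1-\sum_{j\ge1}b_ju^j$, where $b_j\ge0$ and $\sum b_j=1$. This gives
$$\cosh\gamma t-g_\nu(t)(\cosh t-\cos\vartheta)^\nu=c+\sum_{j\ge1}b_j\,g_\nu(t)(\cosh t)^{\nu-j}\cos^j\vartheta .$$
The right side is continuous, even and positive definite on the cylinder, and it equals 1 at the origin. By Bochner's theorem it is $\mathbb E\cos(\xi t+\epsilon\vartheta)$ for a symmetric random pair $(\xi,\epsilon)\in\mathbb R\times\mathbb Z$.

Take $B=\Lambda$, $a_z=\gamma t_z$ and $\psi_z=\xi t_z+\epsilon\vartheta_z$, with $p$ and $q$ as in part (a). Eq. (15) becomes
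$$D(z,z')=|z-z'|^d\;2^{-\nu}(f_zf_{z'})^\nu g_\nu(t_z-t_{z'}).$$
As in (16), we get $H_a\ge H_\psi-\frac12M(1-c)\sum f_z^d$.

Let $u$ be the distance from $z$ to the nearer of $p$ and $q$. Then $f_z\le\min\{2/u,\ R/u^2\}$, and summing over dyadic ranges of $u$ gives $\sum f_z^d\le C\ell$. Since $1-c\le C\gamma^2$, Eq. (10) yields
$$|\langle\sigma_x\sigma_y^\dagger\rangle|\le\exp\big[-2\gamma\ell+C_1\beta M\gamma^2\ell\big].$$
The choice $\gamma=\eta_d$ proves (21).

**Summary and Outlook**

In dimension $d\le2$, a lower bound on the matrix $|x-y|^dV(x,y)$ forces algebraic decay. This reaches antiferromagnetic tails down to $\alpha=d$, the edge of summability.

Our argument does not cover $\alpha<d$, and in particular it leaves out the unscreened Coulomb model of [1]. It also uses the bilinear form of the exchange. The non-smooth pair potentials of [4,7] are therefore not included.

## Appendix

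**The lattice sum (17)**

If $u=|z-p|\le|z-q|$, then $|z-q|\ge\max\{u,R-u\}$. Hence
$$f_z^2\le F(u)\equiv\frac{R^2}{u^2\max\{u,R-u\}^2}\le\frac4{u^2}.$$
The function $F$ is decreasing, and every site has $u\ge\frac12$. Summation by parts against the counting bound gives
$$\sum_zF(|z-p|)\le\Big(\frac{\pi\rho}4+\frac b2\Big)F(\tfrac12)+\int_{1/2}^\infty(2\pi\rho u+b)F(u)\,du .$$
Here $F(\frac12)\le16$ and $\int_{1/2}^\infty F\,du\le8$. Also
$$\int_{1/2}^\infty uF\,du=\Big[\ln\frac u{R-u}+\frac R{R-u}\Big]_{1/2}^{R/2}+2\ \le\ \ell+3 .$$
The sum is therefore at most $2\pi\rho(\ell+5)+16b=2\pi\rho(\ell+\kappa)$. The sites nearer to $q$ obey the same bound, which proves (17).

**Oscillating exchange**

Let $\chi\ge0$ be smooth, equal to 1 near $0$, and supported in $[0,q_0/2]$. For $\lambda>0$ put
$$\Phi_\pm(r)=\int_0^{q_0/2}\chi(u)\,u^{\lambda-1}\sqrt{q_0\pm u}\;J_0\big((q_0\pm u)r\big)\,du .$$
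Each $\Phi_\pm$ is the planar Fourier transform of a non-negative, integrable, compactly supported density. So the matrix $\Phi_\pm(|x-y|)$ is positive semidefinite. For $\lambda\ge1$ the density is bounded, and by Parseval's identity the matrix is then a bounded operator on $\ell^2(\mathbb Z^2)$.

We use the expansion
$$J_0(u)=\sqrt{\frac2{\pi u}}\Big[\cos(u-\tfrac\pi4)+\frac{\sin(u-\frac\pi4)}{8u}+O(u^{-2})\Big].$$
We also use the standard endpoint formula, for smooth compactly supported $\phi$,
$$\int_0^\infty u^{\lambda-1}\phi(u)e^{\pm iur}du=\phi(0)\Gamma(\lambda)e^{\pm i\pi\lambda/2}r^{-\lambda}+O(r^{-\lambda-1}).$$
Its error decays faster than any power when $\phi$ is constant near $0$. With $\Theta_\pm=q_0r-\frac\pi4\pm\frac{\pi\lambda}2$, these give
$$\Phi_\pm(r)=\sqrt{\frac2\pi}\,\frac{\Gamma(\lambda)}{r^{\lambda+1/2}}\Big[\cos\Theta_\pm+\frac{\sin\Theta_\pm}{8q_0r}\Big]+O(r^{-5/2}). \tag{22}$$
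Summable kernels and constant diagonals are bounded operators, so they affect only the value of $M$. We apply (22) with $\lambda=\alpha-\frac52$, for which $r^2V=r^{-\lambda-1/2}\cos(q_0r+\varphi)$.

If $1<\lambda<2$, the second term in (22) is summable. The functions $\cos\Theta_+$ and $\cos\Theta_-$ are linearly independent. Thus $r^{-\lambda-1/2}\cos(q_0r+\varphi)$ is a bounded operator for every $\varphi$. Together with the second moment criterion for $\alpha>4$, this covers all $\alpha>\frac72$.

If $0<\lambda<1$, the second term in (22) is a bounded operator by the previous case, applied with $\lambda+1$. Non-negative combinations of $\cos\Theta_+$ and $\cos\Theta_-$ produce every phase with $|\varphi+\frac\pi4|\le\frac{\pi\lambda}2$. This proves (2) in the range (6).
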